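# Theta Functions on Loop Grassmannians and Domino Tilings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper studies a canonical tensor invariant that comes from the loop Grassmannian of a group $G$. Three flags, of types $\lambda,\mu,\nu$, determine a Hecke modification $E$ of the trivial $G$-bundle on $\mathbb P^1$. The level one theta function of $E$, viewed as a function of the flags, is an invariant in a triple tensor product. It is nonzero exactly when the general $E$ is trivial. One might expect it to be nonzero whenever Horn's inequalities and the obvious congruence hold. For simply laced groups this would imply the saturation conjecture of [KM].

We show that the expectation fails for $G=SO_{2n+1}$, $n\ge 3$, even when the tensor product does contain an invariant. We compute $E$ for all components of the tensor product of two rectangular representations. These components are indexed by partitions, and the theta function is nonzero if and only if the partition can be tiled by dominoes. In general the 2-core of the partition determines the splitting type of $E$ (Theorem 2.4). We deduce that a moduli space of logarithmic $SO_{2n+1}$-connections on the three-punctured sphere can have at least $2^n$ components, some of which contain only unstable bundles (Theorem 5.1).

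The relation between flags, bundles and Horn's problem is due to Klyachko [K]. Invariants were constructed as determinants in [DW, B] and as Pfaffians in [S], using auxiliary data in general position. The theta function has no such freedom, and this is why it can vanish. For $SL_2$ its nonvanishing is a case of Stanley's Lefschetz theorem [St]. The tensor product that we use was decomposed by Okada [O], and related rigid local systems of rank seven appear in [DR]. Our proof has two steps. In section 3 we express the cohomology of $E$ as the kernel of a skew form. In section 4 we use Jacobi polynomials to reduce this form to a Cauchy matrix.

Our original aim was the saturation conjecture itself. It is proved in type $A$ in [KT] and in type $D$ in the preprint [OA]. We did not succeed in type $E$, and nothing here decides that case. Our result shows that the nonvanishing of the theta function cannot have a proof valid for all root systems.

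## 2. The Theta Function

Let $V$ be a complex quadratic space with basis $e_1,\dots,e_n,e_0,f_1,\dots,f_n$. The only nonzero products of basis vectors are $(e_j,f_j)=(e_0,e_0)=1$. Set $G=SO(V)$, and identify both the weights and the coweights of the diagonal torus $T$ with $\mathbb Z^n$. For dominant $\lambda$ we write $|\lambda|=\sum\lambda_j$. We denote by $V_\lambda$ the irreducible representation of $G$ itself, not of its dual group.

Let $\mathcal O=\mathbb C[[t]]$. A cocharacter conjugate to $\lambda$ gives a grading $V=\bigoplus V(k)$, and hence a self-dual lattice
$$\bigoplus_k t^{-k}\,V(k)\otimes\mathcal O. \tag{2.1}$$
This lattice depends only on the filtration by the subspaces $\bigoplus_{l\ge k}V(l)$. The lattices (2.1) form a single $G$-orbit $X_\lambda$ in the loop Grassmannian, and this orbit is a partial flag variety.

Let $z$ be the coordinate on $\mathbb P^1$ and set $X=X_\mu\times X_\lambda\times X_\nu$. For $x\in X$, let $E_x$ be the orthogonal bundle obtained by modifying $V\otimes\mathcal O_{\mathbb P^1}$ at $0,1,\infty$ by the three lattices of $x$, in this order. By Grothendieck's theorem,
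$$E_x\cong\mathcal O\oplus\bigoplus_{j=1}^n\big(\mathcal O(d_j)\oplus\mathcal O(-d_j)\big),\qquad d_j\ge0,$$
and the $d_j$ determine $E_x$ as an orthogonal bundle. In particular $h^0(E_x(-1))=\sum d_j$, and this number vanishes exactly when $E_x$ is trivial. Its parity is constant on $X$ by [M]. Evaluation at a $T$-fixed point shows that it is the parity of $|\lambda|+|\mu|+|\nu|$.

Suppose this sum is even. The Pfaffian line bundle of [LS] then has a canonical section, which vanishes exactly where $H^0(E(-1))\neq0$. Its pullback to $X$ is the *theta function* $\theta$. On $X_\lambda$ the determinant of cohomology gives the line bundle of weight $2\lambda$, so the Pfaffian gives the one of weight $\lambda$. By the Borel–Weil theorem and the self-duality of the representations,
$$\theta\in(V_\lambda\otimes V_\mu\otimes V_\nu)^G .$$

**Lemma 2.2.** *Assume that $|\lambda|+|\mu|+|\nu|$ is even. The following are equivalent:*

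a) *$\theta\ne0$;*

b) *$E_x$ is trivial for some, and hence for general, $x\in X$;*

c) *there is a Fuchsian system $d+A_0\frac{dz}{z}+A_1\frac{dz}{z-1}$ with $A_i\in\mathfrak{so}(V)$ and trivial monodromy, whose residues at $0,1,\infty$ are conjugate to $\mu,\lambda,\nu$.*

*Proof.* We have just seen that a) and b) are equivalent.

The trivial connection is logarithmic on $E_x$. Its residues are conjugate to $-\mu,-\lambda,-\nu$, and so to $\mu,\lambda,\nu$. Thus b) implies c).

Conversely, a logarithmic connection with trivial monodromy and with residue a cocharacter $A$ is $G(\mathcal O)$-equivalent to $d+A\,dt/t$, by the Levelt normal form. So in a flat frame, the trivial bundle of c) is given at each of the three points by a lattice (2.1). $\square$

Now fix integers $a\ge b\ge1$ and put $\lambda=(a,\dots,a)$ and $\mu=(b,\dots,b)$. To a partition $\kappa$ with $2b\ge\kappa_1\ge\dots\ge\kappa_n\ge0$ we attach the dominant weight $\nu(\kappa)$ given by $\nu_j=a+b-\kappa_{n+1-j}$. By [O],
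$$V_\lambda\otimes V_\mu=\bigoplus_\kappa V_{\nu(\kappa)} . \tag{2.3}$$
Thus each triple $(\lambda,\mu,\nu(\kappa))$ has a one-dimensional space of invariants. The parity of the triple is that of $|\kappa|$. We use (2.3) only to interpret our results.

Color the diagram of $\kappa$ as a checkerboard. Let $\beta(\kappa)$ be the absolute value of the number of black boxes minus the number of white ones. Removing a domino does not change $\beta$. So if the 2-core of $\kappa$ is the staircase $(c,c-1,\dots,1)$, then $\beta(\kappa)=\lceil c/2\rceil$. In particular $\beta(\kappa)=0$ if and only if $\kappa$ can be tiled by dominoes. Write
$$E^{(\beta)}=\mathcal O(1)^{\beta}\oplus\mathcal O^{\,2n+1-2\beta}\oplus\mathcal O(-1)^{\beta}.$$

**Theorem 2.4.** *Let $\nu=\nu(\kappa)$. Then $E_x\cong E^{(\beta(\kappa))}$ for general $x\in X$. Consequently $h^0(E_x(-1))\ge\beta(\kappa)$ for every $x\in X$.*

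The proof occupies the next two sections. Together with lemma 2.2 the theorem gives:

**Corollary 2.5.** *Let $|\kappa|$ be even. If $\kappa$ can be tiled by dominoes, then $\theta$ spans $(V_\lambda\otimes V_\mu\otimes V_{\nu(\kappa)})^G$. Otherwise $\theta=0$, and no orthogonal Fuchsian system with these residues has trivial monodromy.*

*Remark 2.6.* The first vanishing in this family occurs for $SO_7$, with $\lambda=\mu=(2,2,2)$ and $\nu=(3,2,1)$. In large rank vanishing is the rule. Indeed, counting by rows gives
$$\beta(\kappa)=\Big|\sum_{j:\ \kappa_j\text{ odd}}(-1)^{j-1}\Big| . \tag{2.7}$$
So as $b\to\infty$, the proportion of the partitions of even size for which $\theta\ne0$ tends to $2^{1-n}\binom{n}{\lfloor n/2\rfloor}$. This number tends to zero as $n\to\infty$.

## 3. The Skew Form

It will be useful not to order the $\nu_j$. Let $k_1,\dots,k_n$ be arbitrary integers between $0$ and $2b$, and put $\nu_j=a+b-k_j$. We modify the trivial bundle as follows.

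- At $z=1$ we use the cocharacter with weight $a$ on each $f_j$.
- At $z=\infty$ we use the cocharacter with weight $\nu_j$ on $e_j$.
- At $z=0$ we use the lattice $z^{-b}L[[z]]+L^\perp[[z]]+z^bV[[z]]$, where $L\subset V$ is a maximal isotropic subspace.

Call the resulting bundle $E$. The first two flags are in general position, so a general $L$ gives a general point of $X$ up to the action of $G$.

Let $U$ be the span of the $f_j$, and identify $U^*$ with the span of $e_1,\dots,e_n$. A general $L$ is given by a linear form $v$ and a skew form $\omega$ on $U$:
$$L=\big\{\,f+v(f)e_0-\tfrac12v(f)\,v+\omega(f,\cdot)\ :\ f\in U\,\big\},\qquad L^\perp=L\oplus\mathbb C\,(e_0-v). \tag{3.1}$$

Consider the space
$$W=z^{-b}\mathbb C[[z]]\big/z^{b}\mathbb C[[z]]$$
of dimension $2b$, with the nondegenerate symmetric form $B(x,y)=\operatorname{Res}_{z=0}xy\,dz$. It is the sum of two isotropic subspaces: $W^+$, spanned by the nonnegative powers of $z$, and $W^-$, spanned by the negative powers. Let $\epsilon$ act by $\pm1$ on $W^\pm$. Then
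$$C(x,y)=B(\epsilon x,y)$$
is a nondegenerate skew form.

The space $W$ also carries a complete flag
$$W_k=z^{-b}(1-z)^{-a}\,\mathbb C[z]_{<k},\qquad\text{with}\qquad W_k^\perp=z^{-b}(1-z)^{a}\,\mathbb C[z]_{<2b-k}. \tag{3.2}$$
To check the second formula, note that the two displayed spaces have complementary dimensions. The product of an element of each is $z^{-2b}$ times a polynomial of degree at most $2b-2$, so it has no residue.

On $Q=\bigoplus_j f_j\otimes W_{k_j}\subset U\otimes W$ we define a skew form by restricting
$$\Omega(f\otimes x,\ f'\otimes x')=\omega(f,f')\,B(x,x')+\tfrac12\,v(f)v(f')\,C(x,x'). \tag{3.3}$$

**Proposition 3.4.** *$H^0(E(-1))$ is isomorphic to the kernel of $\Omega$ on $Q$.*

*Proof.* We realize $E(-1)$ as the subsheaf of sections of $E$ that vanish at $\infty$. A global section is a rational function
$$s=\sum p_je_j+re_0+\sum q_jf_j$$
with a pole of order at most $b$ at $0$. The conditions away from $0$ say the following:

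- $q_j$ lies in the first space of functions in (3.2), with $k=k_j$;
- $p_j$ lies in the second space of functions in (3.2), with $k=k_j$;
- $r$ is a linear combination of $z^{-1},\dots,z^{-b}$.

Such an $s$ is determined by its image in $V\otimes W$. The condition at $0$ says that this image lies in $L\otimes W+L^\perp\otimes W^+$.

Put $q=\sum f_j\otimes q_j\in Q$ and $p=\sum e_j\otimes p_j$. By (3.1), the condition at $0$ means that for some $y\in W^+$ we have
$$r=v(q)+y,\qquad p=\omega(q,\cdot)-\tfrac12\,v\otimes v(q)-v\otimes y .$$
We have $r\in W^-$ exactly when $-y$ is the $W^+$-component of $v(q)$. In that case
$$p=\omega(q,\cdot)+\tfrac12\,v\otimes\epsilon\,v(q).$$
Hence $s$ is determined by $q$. The only remaining condition is that $p_j\in W_{k_j}^\perp$ for all $j$. This says that $\Omega(q,Q)=0$. $\square$

## 4. The Splitting Type

The flag (3.2) is in general position with respect to $B$, but not with respect to the pair $(B,C)$. The next statement makes this precise.

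**Proposition 4.1.** *There is a $B$-orthogonal basis $x_0,\dots,x_{2b-1}$ of $W$ such that $x_0,\dots,x_{k-1}$ span $W_k$ for each $k$. There are also distinct numbers $\xi_i$ and nonzero numbers $u_i$ such that*
$$C(x_i,x_l)=\begin{cases}\dfrac{4b^2u_iu_l}{\xi_i-\xi_l}&\text{if } i\not\equiv l \pmod 2,\\[2mm] 0&\text{if } i\equiv l\pmod 2.\end{cases}$$

*Proof.* Consider the Jacobi operator
$$D=\frac{d}{dz}\,z(1-z)\,\frac{d}{dz}-\frac{b^2}{z}-\frac{a^2}{1-z}.$$
On monomials it acts by
$$Dz^m=(m^2-b^2)z^{m-1}-m(m+1)z^m-\frac{a^2z^m}{1-z}. \tag{4.2}$$
So $D$ preserves both $z^{-b}\mathbb C[[z]]$ and $z^{b}\mathbb C[[z]]$, and it acts on $W$. Integration by parts shows that it is self-adjoint for $B$.

Put $s=a+b$. Then $D$ sends $z^{-b}(1-z)^{-a}J$ to $z^{-b}(1-z)^{-a}$ times
$$z(1-z)J''+\big(1-2b-(2-2s)z\big)J'-s(s-1)J. \tag{4.3}$$
Hence $D$ preserves the flag (3.2) and acts on $W_{i+1}/W_i$ by
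$$\xi_i=-(s-i)(s-i-1).$$
These numbers are distinct, because $s-i\ge1$ for $i\le 2b-1$. Let $x_i$ be an eigenvector for $\xi_i$. The $x_i$ are orthogonal and are adapted to the flag.

Next we compute the commutator of $D$ and $\epsilon$. Let $u=z^{-1}$ and $w=(1-z)^{-1}$, regarded as elements of $W$. By (4.2), the component of $D$ from $W^+$ to $W^-$ is $x\mapsto-b^2B(x,u)\,u$. The component from $W^-$ to $W^+$ is $x\mapsto-a^2B(x,w)\,w$. Therefore
$$(D\epsilon-\epsilon D)x=2a^2B(x,w)\,w-2b^2B(x,u)\,u .$$
Set $u_i=B(x_i,u)$ and $w_i=B(x_i,w)$. Applying the last formula to $x_i$ and pairing with $x_l$, we get
$$(\xi_l-\xi_i)\,C(x_i,x_l)=2\big(a^2w_iw_l-b^2u_iu_l\big). \tag{4.4}$$

Taking $l=i$ gives $aw_i=\pm\,bu_i$. If $u_i$ were zero, then $w_i$ would be zero too. By (4.4), $x_i$ would then lie in the kernel of $C$, which is impossible. So $u_i\neq0$. We show in the appendix that the signs alternate:
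$$aw_i=(-1)^i\,bu_i . \tag{4.5}$$
Substituting (4.5) in (4.4) gives the stated formula. $\square$

*Proof of theorem 2.4.* Let $U_i$ be the span of the $f_j$ with $k_j>i$. Then $Q=\bigoplus_iU_i\otimes x_i$. Let $\kappa$ be the partition with parts $k_j$, and number its columns from $0$. Then $\dim U_i$ is the length of column $i$. Let $I$ be the set of $i$ for which this length is odd.

We take $(\omega,v)$ general. Then $\omega$ is nondegenerate on each coordinate subspace of $U$ of even dimension. On each coordinate subspace of odd dimension, the kernel of $\omega$ is a line on which $v\ne0$.

An element $\sum q_i\otimes x_i$ lies in the kernel of $\Omega$ if and only if, for every $l$,
$$B(x_l,x_l)\,\omega(q_l,\cdot)+c_l\,v=0\ \text{ on } U_l,\qquad\text{where } c_l=\tfrac12\sum_iC(x_i,x_l)\,v(q_i). \tag{4.6}$$
Note that $B(x_l,x_l)\ne0$. There are two cases.

- Suppose $l\notin I$. Then (4.6) determines $q_l$ from $c_l$. It is a multiple of the vector $q$ defined by $\omega(q,\cdot)=v$ on $U_l$. As $v(q)=\omega(q,q)=0$, the vector $q_l$ contributes to none of the $c_i$.
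- Suppose $l\in I$. Evaluating (4.6) on the kernel of $\omega|U_l$ gives $c_l=0$. Then $q_l$ lies in that kernel, and it is determined by the number $v(q_l)$.

So the numbers $v(q_i)$, $i\in I$, identify the kernel of $\Omega$ with the kernel of the matrix $\big(C(x_i,x_l)\big)_{i,l\in I}$.

Divide $I$ into its even elements $I_0$ and its odd elements $I_1$. By proposition 4.1 the matrix has the form
$$\begin{pmatrix}0&M\\-M^{t}&0\end{pmatrix},$$
where $M$ is a Cauchy matrix of size $|I_0|\times|I_1|$ with its rows and columns multiplied by nonzero scalars. A Cauchy matrix has maximal rank, so the kernel has dimension $\big||I_0|-|I_1|\big|$.

A column of even length has equally many boxes of each color. A column of odd length has one extra box, whose color is given by the parity of its index. With proposition 3.4 we conclude that
$$h^0(E(-1))=\beta(\kappa). \tag{4.7}$$

It remains to show that no $d_j$ exceeds $1$. Choose even integers $k_j'$ between $0$ and $2b$ with $|k_j'-k_j|\le1$. Let $E'$ be the bundle built from the $k'_j$ and the same $L$. The partition with parts $k_j'$ has even rows, so $H^0(E'(-1))=0$ by (4.7). The bundles $E$ and $E'$ differ only at $\infty$, and $E(-2\cdot\infty)\subset E'(-\infty)$. Hence $H^0(E(-2))=0$, and so $E\cong E^{(\beta(\kappa))}$.

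The assertion about arbitrary $x$ follows by semicontinuity. $\square$

*Remark 4.8.* If $C$ in (3.3) were replaced by a general skew form on $W$, the same calculation would show that $\Omega$ is nondegenerate whenever $|\kappa|$ is even. The vanishing of $\theta$ is therefore caused entirely by the zeros in proposition 4.1.

## 5. The Rigid Connections

We now let $(a,b,\nu)$ vary in $\mathbb C^{n+2}$, and regard $\lambda=(a,\dots,a)$, $\mu=(b,\dots,b)$ and $\nu$ as elements of $\operatorname{Lie}T$. Let $\mathcal M(a,b,\nu)$ be the set of isomorphism classes of $G$-bundles on $\mathbb P^1$ with a logarithmic connection whose poles are at $0,1,\infty$, with residues conjugate to $\mu,\lambda,\nu$. We call a connection irreducible if its monodromy preserves no nonzero isotropic subspace. "Very general" means outside a countable union of proper analytic subsets.

**Theorem 5.1.** *Let $(a,b,\nu)$ be very general.*

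a) *Every member of $\mathcal M(a,b,\nu)$ is irreducible and rigid, and $\mathcal M(a,b,\nu)$ is finite.*

b) *For each $\beta$ with $0\le\beta\le\lceil n/2\rceil$, some member has underlying bundle $E^{(\beta)}$.*

c) *$\mathcal M(a,b,\nu)$ has at least $2^n$ elements.*

*Proof.* We may assume that $1,a,b,\nu_1,\dots,\nu_n$ are linearly independent over $\mathbb Q$. The residues are then nonresonant. So monodromy identifies $\mathcal M(a,b,\nu)$ with the set of conjugacy classes of solutions of
$$gh=t, \tag{5.2}$$
where $g,h,t$ lie in the conjugacy classes of $e^{2\pi i\mu}$, $e^{2\pi i\lambda}$, $e^{2\pi i\nu}$. We may take $t\in T$, with $te_j=t_je_j$.

a) A nonzero invariant isotropic subspace is spanned by some of the $e_j$ and $f_j$, with at most one from each pair. Taking determinants in (5.2) on this subspace would contradict the linear independence. So every solution is irreducible.

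An element of $\mathfrak{so}(V)$ that commutes with $g$ and $h$ lies in $\operatorname{Lie}T$. Its eigenspaces for nonzero eigenvalues are isotropic and invariant, so it is zero. It follows that the map $(g,h,t)\mapsto ght^{-1}$, defined on the product of the three classes, is a submersion at every solution. The variety of solutions is therefore smooth of dimension
$$n(n+1)+n(n+1)+2n^2-n(2n+1)=\dim G .$$
The group $G$ acts on it with finite stabilizers. Thus every orbit is open, and there are finitely many orbits.

b) The logarithmic connections on $E^{(\beta)}$ with poles at $0,1,\infty$ form an affine space of finite dimension. Hence the set of $(a,b,\nu)\in\mathbb C^{n+2}$ that occur as their residues is constructible.

By theorem 2.4 this set contains every integral point $(a,b,\nu(\kappa))$ with $\beta(\kappa)=\beta$. By (2.7), these include all points for which $\kappa_1,\kappa_3,\dots,\kappa_{2\beta-1}$ are odd and the other parts are even. Such points fill the intersection of a coset of a lattice of full rank with an open cone, so they are Zariski dense. The constructible set therefore contains a dense open subset.

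c) The eigenvalue $1$ of $g$ is simple. Let $p$ be a unit vector fixed by $g$. We fix its sign using the orientation of $V$ and the ordered pair of isotropic eigenspaces of $g$. Define $q$ in the same way for $h$. With $\gamma=2\cos2\pi b$ and $\eta=2\cos2\pi a$ we have
$$g+g^{-1}=\gamma+(2-\gamma)(p,\cdot)\,p,\qquad h+h^{-1}=\eta+(2-\eta)(q,\cdot)\,q . \tag{5.3}$$
Apply these identities to $e_j$ and pair the results with $e_j$. Since $he_j=t_jg^{-1}e_j$, we obtain
$$(2-\eta)\,(q,e_j)^2=t_j\,(2-\gamma)\,(p,e_j)^2 . \tag{5.4}$$

We claim that $(p,e_j)\ne0$. Otherwise $(q,e_j)=0$ as well. Then (5.3) shows that the span of $e_j$ and $g^{-1}e_j$ is invariant under $g$ and $h$, and that neither has an eigenvalue $\pm1$ on it. This span is $t$-invariant and, by a), not isotropic. So it is the plane spanned by $e_j$ and $f_j$. On this plane $g$ and $h$ lie in $SO_2$, so they preserve the line $\mathbb Ce_j$. This contradicts a).

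The ratios $r_j=(q,e_j)/(p,e_j)$ are therefore defined. They are invariants of the conjugacy class of the solution, because the centralizer of $t$ is $T$. By (5.4),
$$r_j^2=t_j\,\frac{2-\gamma}{2-\eta},\qquad j=1,\dots,n .$$
These equations define an irreducible cover of degree $2^n$ of a dense open subset of the torus of eigenvalues $(e^{2\pi ia},e^{2\pi ib},t_1,\dots,t_n)$. By b), the variety of solutions with varying eigenvalues dominates this torus. It therefore dominates the cover as well. So all $2^n$ choices of signs of the $r_j$ occur over a general point. $\square$

*Remark 5.5.* For even $\beta>0$ the bundle $E^{(\beta)}$ lifts to $\operatorname{Spin}_{2n+1}$ and deforms to the trivial bundle. By a), its connection does not deform with it while the conjugacy classes of the residues stay fixed. So for $n\ge3$, Fuchsian systems are not dense among the irreducible connections with given residues, even for a simply connected group.

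*Remark 5.6.* The number $2^n$ also occurs for the dual group $Sp_{2n}$. The corresponding configuration there consists of two Lagrangian subspaces and a complete isotropic flag. In general position it amounts to a quadratic form on $\mathbb C^n$ together with a complete flag, so its stabilizer is $\{\pm1\}^n$. We do not prove that the two occurrences are related.

## 6. Appendix

It remains to prove (4.5). Write $(y)_k=y(y+1)\cdots(y+k-1)$. By (4.3) we may take $x_i=z^{-b}(1-z)^{-a}J_i$, where
$$J_i=\sum_{k=0}^{i}\frac{(-i)_k\,(i+1-2s)_k}{k!\,(1-2b)_k}\,z^k .$$

For positive integers $P,R$ and $0\le k<P$ we have
$$\operatorname{Res}_{z=0}\ z^{k-P}(1-z)^{-R}\,dz=\binom{P+R-2}{P-1}\frac{(1-P)_k}{(2-P-R)_k}.$$
The residue is zero for $k\ge P$. We use this formula with $(P,R)=(b+1,a)$ and with $(P,R)=(b,a+1)$. It gives
$$bu_i=c\,S_b(a),\qquad aw_i=c\,S_{b-1}(a),\qquad c=\frac{(a+b-1)!}{(a-1)!\,(b-1)!}, \tag{6.1}$$
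where
$$S_m(a)=\sum_{k=0}^{\min(i,m)}\frac{(-i)_k\,(-m)_k}{k!\,(1-2b)_k}\cdot\frac{(i+1-2a-2b)_k}{(1-a-b)_k}.$$

Fix $b$ and $i$. Then $S_b$ and $S_{b-1}$ are rational functions of $a$. By (4.4) their squares agree at all integers $a\ge b$. Hence $S_{b-1}=\sigma S_b$ identically, for a sign $\sigma$ that does not depend on $a$.

To find $\sigma$, let $a\to\infty$. The last factor in the sum tends to $2^k$. Denote the limit of $S_m$ by $K_i(m)$, and put $N=2b-1$. Since $\binom Ni(-i)_k/(-N)_k=\binom{N-k}{i-k}$, we get
$$\sum_{i=0}^N\binom Ni K_i(m)\,y^i=\sum_{k=0}^m\binom mk(-2y)^k(1+y)^{N-k}=(1-y)^m(1+y)^{N-m}. \tag{6.2}$$
For $m=b$ the right side is $(1-y)(1-y^2)^{b-1}$, and for $m=b-1$ it is $(1+y)(1-y^2)^{b-1}$. Therefore
$$K_i(b-1)=(-1)^iK_i(b)\ne0\qquad\text{for }0\le i\le N.$$
So $\sigma=(-1)^i$, and (4.5) follows from (6.1). $\square$
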